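\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\begin{document}
\title{Relaxation oscillations and criticality in a strictly local sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-dimensional sandpile with nearest-neighbor rules and prove that it undergoes relaxation oscillations when tilted and is self-organized critical when sand is dropped on it. This answers a question of Socolar and Bleich. In the first case the average slope follows a sawtooth. In the second the steady state is found exactly, with avalanche exponents $\tau=4/3$ and $\nu=3/2$. Dropping sand on the upper part of the pile alone restores the oscillations. We also prove the oscillations seen numerically in the original nonlocal model, and show that its size distribution ends at $L^2/4$.
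\end{abstract}
\maketitle

A dissipative medium that is loaded slowly tends to shed its load in sudden events, and this can take two very different macroscopic forms. The load may settle at a fixed level and be released by avalanches of all sizes, which is self-organized criticality (SOC) \cite{btw}. Or it may build up and be released by single events of the size of the system, which is a relaxation oscillation. Sand appears capable of both. Oscillations are seen in a slowly turned drum \cite{jaeger}, while critical scaling has been reported for small heaps fed grain by grain \cite{held}. Our subject is whether one set of local rules can do both, with only the driving changed.

The two behaviors are told apart by the distribution $P(s)$ of the mass $s$ that leaves a pile of length $L$ after a driving event. It is convenient to use
\[
F_L(x)=\E[s;\,s\le x]\,/\,\E[s],
\]
the fraction of the steady state outflow carried by avalanches of size at most $x$. We say that the pile has exponent $\nu$ if, for large $L$, $F_L(uL^\nu)$ is near 0 for small $u$ and near 1 for large $u$. This is the usual $\nu$ of the scaling form $P(s)\sim L^{-\beta}f(s/L^\nu)$. A one-dimensional pile has mass of order $L^2$, so relaxation oscillations correspond to $\nu=2$.

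The one-dimensional models of Kadanoff et al.\ \cite{kada} do not oscillate. Socolar and Bleich \cite{sb} found by simulation that a modified version, the dynamic limited local sandpile (DLLS), oscillates when its slope is driven and is critical when its height is driven. Its rules are not local, however. A sliding cluster of any length stops as a unit, and certain sites keep a mark for as long as the avalanche lasts. They left open whether strictly local rules can behave in the same way.

Inertial and related rules have been seen numerically to favor large avalanches \cite{inertia}. More recently, stick-slip cycles have been obtained by mean field theory and simulation in depinning models with aging or stress overshoots \cite{depin}. On the exact side, critical behavior has been established for directed sandpiles \cite{directed} and for activated random walks in one dimension \cite{arw}. We know of no pile with local rules for which both behaviors have been derived.

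Here we give such a pile and derive its behavior under the three kinds of driving considered in Ref.~\cite{sb}. One of the tools, a comparison principle, applies to the DLLS as well, and yields a proof that this model oscillates.

We number the sites $y=1,\dots,L$ from the open edge, so that $h_0=0$ and the local slope is $z_y=h_y-h_{y-1}$. Each site receives ``drops'' at rate 1, and the pile relaxes completely after each. Under {\em slope driving} a drop at $y_0$ raises all $h_y$ with $y\ge y_0$. Under {\em height driving} it raises $h_{y_0}$ alone. An avalanche with $s>0$ is called a {\em discharge}. Constants $C,c>0$ do not depend on $L$.

The slope driven unlimited local sandpile (ULS) of Ref.~\cite{kada} shows what must be avoided. As noted in Ref.~\cite{sb}, its recurrent slopes are 1 and 2, and a drop on a 2 causes a discharge after which only the 2's below that site survive. If there are $k$ such slopes, then $s\le L(k+1)$. A drop changes $k$ to $k+1$ with probability $1-k/L$, and to each smaller value with probability $1/L$. Balancing these flows gives
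\[
\PP(k>j)=\frac{L-j}{L+1}\,\PP(k\ge j),\qquad\text{so}\qquad \PP(k\ge j)\le e^{-j^2/(2L+2)} .
\]
A discharge has probability $k/L$, and $\E s=(L+1)/2$. Hence $F_L(uL^{3/2})\le Cu$ and $1-F_L(uL^{3/2})\le C\,\E[k^2/L;\,k+1>u\sqrt L]$. Thus $\nu=3/2$, where the fit in Ref.~\cite{sb} gave 1.45. Because any site can start a discharge, only $O(\sqrt L)$ units of slope ever accumulate.

Our model, the ``collapsing local sandpile'' (CLS), has two arbitrary parameters, a threshold $K$ and a mean slope loss $\Delta>0$. Heights are real and are measured from the level of the edge, on a deep bed. Drops have independent exponential sizes $X$ of mean 1. Besides its static column, a site may carry a rolling load, in which case it is {\em moving}. Site 0, where sand is falling, always counts as moving. A site is unstable if $z_y>K$. All sites are updated in parallel as follows.
\begin{enumerate}
\item An unstable site whose lower neighbor is at rest {\em topples}. It passes an amount $z_y-K$ to the column of that neighbor.
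\item An unstable site whose lower neighbor is moving {\em collapses}. Its slope is cut to $K-\xi$, where $\xi$ is a fresh exponential variable of mean $\Delta$, and the material removed becomes its rolling load.
\item Each load present at the start of the step moves down one site. It leaves the pile on reaching site 0.
\end{enumerate}
These rules conserve mass, involve only nearest neighbors, and keep no record of what has happened earlier in an avalanche. Their separate ingredients have precedents \cite{ingredients}.

Define the {\em depth} $d_y=Ky-h_y$. The pile is stable when $0\le d_1\le\dots\le d_L$. We write $d$, $d'$ and $d''$ for the depths before a drop, just after it, and after the avalanche, and $d^*$ for the increasing rearrangement of $d'$. To each drop we attach independent sums $Q_y=\xi_1+\dots+\xi_y$.

\claim{Lemma 1}{Under either driving, $d''=d^*$ if $d^*_1\ge0$. Otherwise there is a discharge. Its reach $n$ is the least $k<L$ with $Q_k\le d^*_{k+1}$, or $L$ if there is none, and
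\[
d''_y=Q_y\quad(y\le n),\qquad d''_y=d^*_y\quad(y>n),\qquad s=\sum_{y\le n}(Q_y-d^*_y).
\]}

{\em Proof.} A toppling exchanges two neighboring depths that are out of order, and a collapse sets $d_y=d_{y-1}+\xi$. Put $\alpha_r=d'_{y_0-r}$ and $\beta_k=d'_{y_0+k-1}$ for $r,k\ge1$. The $\alpha$'s are nonincreasing in $r$ and the $\beta$'s are nondecreasing in $k$. So the set of pairs $(k,r)$ with $\beta_k<\alpha_r$ is closed under lowering either index. By induction, topplings alone would exchange each such pair at step $k+r-1$, on sites $y_0+k-r-1$ and $y_0+k-r$, and would make no other exchange. Since $r\le y_0-1$, site $p$ takes part in no exchange after step $y_0+p-2$.

If $\beta_1<0$, this value arrives at site 1 in $y_0-1$ steps, and site 1 collapses at step $y_0$. The collapse climbs one site per step. It can reach site $p$ only at step $y_0+p-1$, when that site already holds $d^*_p$, and it continues if $d^*_p<Q_{p-1}$. The loads roll out over collapsed sites, which are stable. $\square$

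Every driving considered here has a unique steady state \cite{foster}. Elementary properties of sorting give $d_y-X\le d_y^*\le d_y$, $d_y^*\le\max_{x\le y}d'_x$, and
\begin{equation}
d''_y\ge\min_{x\ge y}d'_x .
\label{maxp}
\end{equation}
For slope driving, let $S_y(t',t)$ be the total amount subtracted from $d_y$ by the drops themselves during $(t',t]$.

\claim{Lemma 2}{In a slope driven pile that obeys (\ref{maxp}), both $d'_y$ and $d''_y$ at time $t>t'$ are at least
\[
\min_{x\ge y}\,[d_x(t')-S_x(t',t)] .
\]
In the CLS, if all discharges during $(t',t)$ have $Q_n\le B$, then $d^*_y$ at time $t$ is at most
\[
\max\Big\{B,\ \max_{x\le y}\,[d_x(t')-S_x(t',t)]\Big\}.
\]}

{\em Proof.} Both bounds are nondecreasing in $y$ and hold for $d$ at time $t'$. A drop subtracts $X\,1\{y\ge y_0\}$ from $d_y$. It lowers the first bound by at least this much and the second by at most this much. Avalanches preserve the first bound by (\ref{maxp}). They preserve the second because $d_y^*\le\max_{x\le y}d'_x$ and $Q_y\le B$ for $y\le n$. $\square$

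We can now describe the slope driven CLS. Call a discharge {\em spanning} if $n=L$, and let $a(t)$ be the time since the last spanning discharge.

\claim{Theorem 1}{Fix $t_1>0$. In the steady state of the slope driven CLS, with probability tending to 1 as $L\to\infty$, the following hold throughout $[0,t_1]$. For all $y$,
\begin{equation}
h_y(t)=[K-\Delta+a(t)]\,y+O(L^{0.9}),\qquad a(t)\le\Delta+O(L^{-0.1}).
\label{saw}
\end{equation}
A spanning discharge that comes a time $T$ after the previous one has $s=TL^2/2+O(L^{1.9})$, and all other discharges together carry $O(L^{1.9})$.

For every $L$, a spanning discharge is followed by a time $v$ without any discharge with probability at least $1-v/\Delta$. Finally, $\limsup_L F_L(uL^2)\le 4u/\Delta$, and $F_L(uL^2)\to1$ for $u>\Delta/2$.}

{\em Proof.} Put $b=L^{0.6}$, $B=L^{0.9}$ and $W=[-2\Delta-1,t_1]$. With probability tending to 1, for all $y$ and all times and drops in $W$,
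\begin{equation}
|S_y(t',t)-(t-t')y|\le b,\qquad |Q_y-\Delta y|\le b,\qquad d_y\le\Delta y+b .
\label{good}
\end{equation}
The first two follow from Chernoff bounds and Doob's inequality. Only a discharge can raise $d_y$, and it sets $d_y=Q_y$, so the third needs checking only at the start of $W$. A drop on site 1 lowers every depth by $X$. Hence $d_y$ is at most the supremum of $Q_y-S_1$ over all earlier drops, with $S_1$ accumulated since that drop. With $\kappa=b/(2\Delta^2L)$, the expected number of earlier drops for which $Q_y-S_1>\Delta y+b$ is at most
\[
L\int_0^\infty \exp\Big[\kappa^2\Delta^2L-\kappa b-\frac{\kappa v}{1+\kappa}\Big]dv .
\]
This decays faster than any power of $L$, which proves (\ref{good}).

Call a discharge {\em deep} if $Q_n>B$. We first show that deep discharges are well separated. Given the past and $d^*$, the events ``spanning'' and ``deep'' are increasing in the $\xi$'s. So is the event that $Q_y\ge S_y$ for all $y$, where $S_y$ is the drive during the next $v$ units of time. The increments of $S_y$ in $y$ are independent and identically distributed with mean $v$, so the last event has probability at least $1-v/\Delta$ \cite{mg1}. By Harris's inequality \cite{harris}, conditioning on ``spanning'' or ``deep'' can only raise this probability. After a spanning discharge $d=Q$, and Lemma 2 gives the bound $1-v/\Delta$ of the theorem.

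After a deep discharge $d_y\ge\min(Q_y,B)$. The chance of another discharge within time $v$ is therefore at most $v/\Delta+\PP(S_L>B)$. For $v=B/(2L)$ this is below $1/2$, and at most $O(L/B)$ deep discharges in $W$ can be followed by so long a pause. Their expected number is thus $O(L/B)$. Now take $v=\theta\equiv4\Delta b/B$. The expected number of deep discharges followed by another within time $\theta$ is $O(Lb/B^2)=O(L^{-0.2})$. We may assume that there are none, and that (\ref{good}) holds.

Next we show that deep discharges must occur. The mass taken from column $y$ by all collapses in $W$ is the net rise of $d_y$ plus the sum of the decrements $d_y-d^*_y\le X$. This is $O(L)$. Discharges that are not deep have $n\le(B+b)/\Delta$, so together they carry $O(L^{1.9})$. Over a time $a$ without a deep discharge, $\sum_yd_y$ therefore falls by $aL^2/2+O(L^{1.9})$. This sum lies between 0 and $\Delta L^2/2+O(bL)$, so $a\le\Delta+O(L^{-0.1})$.

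Consider a deep discharge that comes a time $a\ge\theta$ after the previous one in $W$. Lemma 2 and (\ref{good}) give
\begin{equation}
d^*_y\le\max\{B,\ (\Delta-a)_+\,y+2b\}.
\label{upper}
\end{equation}
If it stopped at $n<L$, we would have $B<Q_n\le d^*_{n+1}$, and so $\min(a,\Delta)\,n\le3b+\Delta$. Since $n\ge(B-b)/\Delta$, this contradicts $a\ge\theta$ for large $L$. So every deep discharge in $W$ after the first is spanning, and one of these precedes time 0.

Between spanning discharges, $d_y$ obeys the upper bound (\ref{upper}). The lower bound in Lemma 2 gives $d_y\ge(\Delta-a)y-O(L^{0.9})$. This proves (\ref{saw}), and summing over $y$ gives the sizes.

Finally, the mean time between spanning discharges is at least $\int_0^\Delta(1-v/\Delta)dv=\Delta/2$, so their rate is at most $2/\Delta$. The mean outflow in $[0,t_1]$ is $t_1L(L+1)/2$. By mass balance, with probability tending to 1 the spanning discharges carry at least $(t_1-\Delta)L^2/2-o(L^2)$, and none exceeds $\Delta L^2/2+o(L^2)$. Hence
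\[
F_L(uL^2)\le\frac{\Delta}{t_1}+\frac{4u}{\Delta}+o(1),
\]
and $F_L(uL^2)\ge1-\Delta/t_1-o(1)$ for $u>\Delta/2$. Let $t_1\to\infty$. $\square$

Thus the average slope traces a sawtooth that is always reset to $K-\Delta$, and whose teeth have mean height at least $\Delta/2$. The size of a large avalanche is fixed by the time that precedes it. This is an exact form of the ``size-predictability'' observed for the DLLS in Ref.~\cite{sb}.

Lemma 2 also gives access to the DLLS itself. There heights are integers, drops have unit size, and a {\em trap} is a site with $z\le0$. To {\em peel} at $p$ is to lift two grains from each of the sites $p,\dots,j-1$, where $j$ is the first trap above $p$, or $L+1$ if there is none. This lowers $z_p$ by 2 and raises $z_j$ by 2. Slopes always refer to the pile beneath the lifted grains.

A drop that makes $z_{y_0}=3$ causes a peel at $y_0$, and the lifted cluster slides toward the edge one site at a time. Whenever its back leaves a site $p$ with $z_p=2$, there is a peel at $p$. The new layer joins the back, and $p$ does not count as a trap until the avalanche ends. The cluster is deposited when its front reaches a trap. If there is no trap below $y_0$, it slides off the pile.

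\claim{Theorem 2}{In any steady state of the slope driven DLLS reached from the empty pile,
\[
\limsup_L F_L(uL^2)\le C\sqrt u .
\]
Moreover, $F_L(uL^2)\to1$ for $u>1/2$, whereas $\limsup_L F_L(uL^2)<1$ for $u<1/2$.}

Reference \cite{sb} counts grains in pairs. In its units the distribution therefore ends at $s/L^2=1/4$, which is where the peak was seen.

{\em Proof.} Let $e_y$ be the number of even slopes among $z_1,\dots,z_y$, and put
\[
H_y=\sum_{x\le y}\lfloor z_x/2\rfloor,\qquad d_y=2(e_y-H_y),\qquad\text{so that}\qquad h_y=y-e_y+2H_y .
\]
Avalanches do not change parities, so in a steady state the parities are independent and unbiased \cite{parity}. The increment $d_y-d_{y-1}$ is positive at a trap, zero if $z_y$ is 1 or 2, and $-2$ if $z_y=3$. A drop lowers $d_y$, for $y\ge y_0$, by 2 if it finds an even slope and by 0 otherwise. A discharge occurs exactly when $d'_{y_0}<0$. We need three facts.

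(a) The cluster never extends above the highest site peeled so far, and every site from $y_0$ to that one has been peeled. So an avalanche can raise $h_y$ only by 2, and only for $k\le y<y_0$, where $k$ is the trap that stops the front. At those sites $d'_y=d'_{y_0}+2$. Hence (\ref{maxp}) holds. Counting the drop itself, no height gains more than 3 in one event.

(b) A peel at $p$ leaves $H_y\ge H_{p-1}$ at every site it lowers, since $z_p\ge2$ and the other slopes it covers are nonnegative. Hence $H\ge0$, and $0\le h_y\le2y$ in stable states. Likewise, an avalanche that stops at $k\ge3$ preserves the property that $H_y\ge H_2$ for all $y\ge2$.

(c) Let the reach $n$ of a discharge be the highest site peeled. After the last peel no slope up to $n$ is negative, and the back runs from $n$ to the edge without meeting a 2. So $H_y=0$ and $d_y=2e_y$ for $y\le n$. If $n<L$, then $H_{n+1}\le1$, and the avalanche has not changed this value. Thus a discharge is spanning if it starts with $H_y\ge2$ for all $y\ge2$.

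Fix $0<\delta\le1$, put $m=\lceil\delta L\rceil$, and call a discharge {\em long} if $n\ge m$. In a steady state each site loses on average what it gains. By (a), the discharges that are not long carry at most a fraction $6\delta$ of the outflow.

To bound the rate of the long ones, let $N_x$ count the drops on sites $1,\dots,x$ during $[0,\delta/4]$, and write $x\wedge m=\min(x,m)$. After a long discharge at $t'$ in this interval, $d_x(t')\ge2e_{x\wedge m}(t')$. Each drop lowers $2e$ or $d$ by at most 2, so for later $t$ in the interval
\[
d_x(t')-S_x(t',t)\ge2\,[e_{x\wedge m}(0)-N_x].
\]
Let $Y$ be the largest $x$ for which the right side is negative, or 0 if there is none. By Lemma 2, every further discharge in the interval is started by a drop at a site $y_0\le Y$. The expected number of long discharges is therefore at most
\[
1+\E N_Y\le1+\sum_x\E[N_x;\,N_x>e_{x\wedge m}(0)].
\]
Here $e_{x\wedge m}(0)$ is binomial, and $N_x$ is an independent Poisson variable with at most half its mean. The terms decay exponentially in $x\wedge m$, so as $L\to\infty$ the sum is bounded uniformly in $\delta$. Long discharges thus occur at rate at most $C/\delta$, and $\limsup F_L(uL^2)\le6\delta+Cu/\delta$. Take $\delta=\sqrt u$.

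Since $H'_y\le e'_y+1$, we have $s\le2\sum_ye'_y+2L$. This is always $O(L^2)$, and it exceeds $uL^2$ with exponentially small probability when $u>1/2$. That proves the second claim.

For the third, take $\delta=1/30$ and $0<\epsilon\le\delta/8$. Tildes will denote quantities summed over sites $3,\dots,y$ only. Let $\mathcal E$ be the event that, for all $3\le y\le L$ and $0\le t'\le t\le5$,
\[
\tilde e_y(t)\ge(\tfrac12-\epsilon)(y-2),\qquad \tilde N_y(t',t)\le(t-t'+\epsilon)(y-2),
\]
where $\tilde N_y(t',t)$ counts drops in $(t',t]$. By the strong law of large numbers, uniformly in time, there is a constant $A$ such that with probability at least $1/2$ these inequalities hold up to an additive error $A$ along any given half-line of sites. Preceding that half-line by $\lceil A/\epsilon\rceil$ sites that are even and receive no drops removes the error. Hence $\PP(\mathcal E)\ge c(\epsilon)>0$. Note that $\mathcal E$ does not involve the drops on sites 1 and 2.

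With probability tending to 1, a long discharge occurs during $[0,3]$. Indeed, about $3L^2/2$ grains are added and the pile holds at most $L(L+1)$. By (a), the other discharges remove at most $\delta(9+2\delta+o(1))L^2<L^2/3$.

Suppose that $\mathcal E$ holds and a long discharge occurs at $t'$. Drops at a site find even and odd slopes alternately. So for $y$ up to the reach,
\[
\tilde d_y(t')-\tilde S_y(t',t)=\tilde e_y(t')+\tilde e_y(t)-\tilde N_y(t',t)\ge[1-3\epsilon-(t-t')](y-2).
\]
For $y$ beyond the reach the left side is at least $(1-2\epsilon)(m-2)-2(t-t'+\epsilon)L$. It is therefore nonnegative for all $y$ for a time $\delta/4$, and for a time $1-3\epsilon$ if the discharge was spanning. Apply Lemma 2 to $\tilde d_y=d_y-d_2$. As long as sites 1 and 2 start no avalanche during this period, $\tilde d'_{y_0}\ge0$ at every drop with $y_0\ge3$, so every front stops at some $k\ge3$.

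With conditional probability at least $c(\epsilon)$, the only drops on sites 1 and 2 in this period fall in its last $\epsilon$ of time, and first bring $z_2$ to 2 and then $z_1$ to 3. By (b), $H_y\ge H_2=2$ for all $y\ge2$ at that moment. By (c), the resulting discharge is spanning.

Use this argument twice, starting from the first long discharge. With probability bounded away from zero, $[0,5]$ contains two spanning discharges at least $1-4\epsilon$ apart, with no discharge between them. Each leaves $H=0$, and hence mass $L^2/4+o(L^2)$. So the second has size at least $(1-4\epsilon)L^2/2-o(L^2)$. Discharges this large thus carry a fraction of the outflow that is bounded away from zero, and $\epsilon$ is arbitrary. $\square$

We return to the CLS and drive its height. We use one boundary convention: the top site receives drops at rate $1+\lambda$ instead of 1, where $\lambda=1/\Delta$. The excess is a fraction $O(1/L)$ of the drive, and it stands for sand toppling in from beyond site $L$ \cite{top}.

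\claim{Theorem 3}{In the steady state of the height driven CLS, the slopes are independent and distributed as $K-\xi$. A drop causes a discharge with probability $1/(1+\Delta L)$. Given a discharge,
\begin{align}
\PP(n>k)&=\binom{2k}{k}4^{-k}\qquad(k<L),\label{reach}\\
\PP(s>x)&=\Big[\frac{3^{1/3}}{\Gamma(1/3)}+o(1)\Big]\Big(\frac{x}{\Delta}\Big)^{-1/3}+O(L^{-1/2}),\label{tail}
\end{align}
where $o(1)$ refers to $x\to\infty$ and does not depend on $L$. Moreover, $F_L(uL^{3/2})\le Cu^{2/3}$ and $1-F_L(uL^{3/2})\le C/u$.}

{\em Proof.} Regard the depths as an unordered set of points. By Lemma 1, a drop moves one point down by $X$, and a discharge follows if it lands below 0. The claimed steady state has density $\pi(d)=\lambda^Le^{-\lambda d_L}$, that of the first $L$ points of a Poisson process of rate $\lambda$. Probability flows out of $d$ at rate $(L+\lambda)\pi(d)$. We compute the inflow.

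Suppose that a point moves from $p$ to $q$, and let $M$ be the largest of the other points ($M=0$ if $L=1$). The rate of this move, weighted by $\pi$, is $\lambda^Lw(p)e^{-(p-q)}$, where
\[
w(p)=e^{-\lambda M}\quad(p<M),\qquad w(p)=(1+\lambda)e^{-\lambda p}\quad(p>M).
\]
Direct integration gives
\begin{equation}
\int_{\max(q,0)}^\infty w(p)\,e^{-(p-q)}dp=
\begin{cases}e^{-\lambda\max(q,M)},&q\ge0,\\ e^{q}\,e^{-\lambda M},&q<0.\end{cases}
\label{balance}
\end{equation}
By the first case, each of the $L$ points of $d$ contributes an inflow $\pi(d)$. By the second, discharges occur at total rate $\lambda$. At a discharge, $X_0=-d_1^*$ is exponential with mean 1. Independently of it, $P_k=d^*_{k+1}$ ($1\le k<L$) are the first $L-1$ points of a Poisson process of rate $\lambda$ \cite{queues}.

Extend $P$ and $Q$ to independent infinite Poisson processes, and let $n_\infty$ be the least $k$ with $Q_k\le P_k$. Then $Q_{n_\infty}$ is the first moment at which $Q$ has had more points than $P$, an almost surely finite stopping time. Following $Q$ up to this time and $P$ afterward gives
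\[
Q_1,\dots,Q_{n_\infty},\,P_{n_\infty},P_{n_\infty+1},\dots,
\]
which is a Poisson process by the strong Markov property. By Lemma 1 its first $L$ points are exactly $d''$. So discharges contribute an inflow $\lambda\pi(d)$, and $\pi$ is stationary. The discharge probability is $\lambda/(L+\lambda)$.

From here on we condition on a discharge. The reach is $n=\min(n_\infty,L)$. The walk $Z_k=Q_k-P_k$ has symmetric, continuously distributed steps, so (\ref{reach}) is Sparre Andersen's formula \cite{feller}. With $P_0=0$,
\begin{equation}
s=X_0+\sum_{y\le n}(Q_y-P_{y-1})=X_0+\sum_{y\le n}(Z_{y-1}+\xi_y).
\label{size}
\end{equation}
Let $s_\infty$ be this expression with $n_\infty$ in place of $n$. Then $s\le s_\infty$, with equality except with probability $\PP(n_\infty>L)=O(L^{-1/2})$.

Now think of $P$ as the arrivals and $Q$ as the departures of a queue that starts with one customer. Then $s_\infty-X_0$ is the integral of the queue length up to the time the queue empties. Let $\phi_k$ be the Laplace transform of this integral, with argument $\sigma$, for a queue that starts with $k$ customers. Conditioning on the first event gives
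\[
\phi_{k+1}+\phi_{k-1}=(2+\sigma\Delta k)\,\phi_k,\qquad\phi_0=1 .
\]
The bounded solution is unique by the maximum principle. With $\mu=2/(\sigma\Delta)$, the Bessel recurrence identifies it as $J_{\mu+k}(\mu)/J_\mu(\mu)$ \cite{area}. Therefore
\[
\E e^{-\sigma s_\infty}=\frac1{1+\sigma}\,\frac{J_{\mu+1}(\mu)}{J_\mu(\mu)}
=\frac1{1+\sigma}\Big[1-\frac{J'_\mu(\mu)}{J_\mu(\mu)}\Big].
\]
As $\mu\to\infty$, $J'_\mu(\mu)/J_\mu(\mu)\sim(6/\mu)^{1/3}\,\Gamma(2/3)/\Gamma(1/3)$ \cite{as}. Karamata's Tauberian theorem \cite{feller} now gives (\ref{tail}).

Mass balance gives $\E s=1+\Delta L$, and $\E[s;s\le x]\le\int_0^x\PP(s_\infty>x')\,dx'\le Cx^{2/3}$. This is the first bound on $F_L$. For the second, optional stopping and (\ref{reach}) give
\[
\E[Z_k^2;\,n_\infty>k]\le2\Delta^2\,\E\min(k,n_\infty)\le C\sqrt k .
\]
Minkowski's inequality applied to (\ref{size}) yields $\E s^2\le CL^{5/2}$. Hence $1-F_L(uL^{3/2})\le\E s^2/(uL^{3/2}\,\E s)\le C/u$. $\square$

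The height driven pile thus has average slope $K-\Delta$, with fluctuations of order $L^{-1/2}$. Its avalanches follow a power law with $\tau=4/3$ for $1\ll s\ll L^{3/2}$, whatever the values of $K$ and $\Delta$. These exponents are familiar from directed models \cite{directed}, where they also arise from the area under a random walk.

Reference \cite{sb} reports that large avalanches dominate again, in the DLLS and in experiments on heaps, when grains fall on the top half of the pile only. The CLS shares this property, however small the sheltered fraction.

\claim{Theorem 4}{Drive the height of the CLS on the sites $y>m$ only, where $m/L\to g\in(0,1)$. Then $F_L(uL^2)\to0$ for every $u<\Delta g^2/2$.}

{\em Proof.} Expectations are now per drop, so $\E s=1$. A discharge requires $X>d_{y_0}$ with $y_0>m$, and so $|d^*_y|\le X$ for $y\le m+1$. If $n\le m$, then $Q_n\le X$. In that case $s\le2XN$, where $N$ is the number of $k$ with $Q_k\le X$. If $n>m$, then $s\ge\sum_{y\le m}(Q_y-X)$. This sum is below $uL^2$ with exponentially small probability. By the Schwarz inequality,
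\[
F_L(uL^2)\le\|2XN\|_2\,\sqrt{p_L}+o(1),
\]
where $p_L$ is the probability of a discharge and $\|2XN\|_2\le C$.

It remains to show that $p_L\to0$. Given a discharge with $X\le A$, we have $Q_1>A$ with probability $e^{-A/\Delta}$. Then $n>m$ and $s\ge\sum_{y\le m}(Q_y-Q_1)$. This sum is independent of $Q_1$ and has mean $\Delta m(m-1)/2$. Since $\E s=1$,
\[
p_L\le e^{-A}+\frac{2e^{A/\Delta}}{\Delta m(m-1)} .
\]
Let $L\to\infty$ and then $A\to\infty$. $\square$

The proofs single out two features behind the oscillations of both slope driven models. A long discharge leaves a depth proportional to the distance from the edge, and internal avalanches obey (\ref{maxp}), so that this depth is used up only at the pace of the drive. The first feature makes precise the role that Socolar and Bleich conjectured for traps in the wake of a large avalanche. The long-lived marks of the DLLS are one way to produce it, but they are not needed.

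Some limitations should be stated. In the CLS, rolling begins only at the open edge and is never arrested in the bulk. This is an idealization, although the discharges of the DLLS likewise depend on a front that escapes over the edge. The exact solution in Theorem 3 uses the exponential distributions and the convention at the top site, and we have not proved that its exponents survive changes to these. Nor have we determined the limiting law of the waiting times, the shape of the DLLS peak, or the exponents of the height driven DLLS. The question of principle, however, is settled: a single pile with strictly local rules can be either critical or oscillatory, according to how it is driven.

\begin{thebibliography}{99}
\bibitem{top} If the depths beyond $d_L$ continued as a Poisson process of rate $\lambda$, uniform driving would carry them past $d_L$ at rate $\lambda$, with an exponential overshoot of mean 1. Each such event acts on the first $L$ sites as a drop on site $L$.
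\end{thebibliography}

\end{document}
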